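# A short proof of the spectral expansion for $\mathrm{GL}_n(E)/\mathrm{GL}_n(F)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudouard expanded the theta series of $\mathrm{GL}_n(E)/\mathrm{GL}_n(F)$ as an absolutely convergent sum of integrals of relative characters. We give a shorter proof of the full theorem. Uniform bounds for discrete Eisenstein series are obtained on the unitary axis alone, from the fact that their truncated norms increase and satisfy a linear recurrence. Regularized periods are identified with intertwining periods by a support argument at one split place, with no computation of residues.

## 1. Introduction

### 1.1. Background

**1.1.1. The problem.** — Fix a quadratic extension $E/F$ of number fields, with Galois involution $\iota$, and let $\mathbb A$ be the adèle ring of $F$. Put $G=G_n=\mathrm{Res}_{E/F}\mathrm{GL}_n$ and $G'=\mathrm{GL}_{n,F}$. For a Schwartz function $f\in\mathcal S(G(\mathbb A))$ and $x\in G(\mathbb A)$, put
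$$J(x,f)=\int_{G'(F)\backslash G'(\mathbb A)}\ \sum_{\gamma\in G(F)}f(x^{-1}\gamma h)\,dh .$$
These are the theta series of $G/G'$. Jacquet [Jac97] asked for their spectral decomposition.

**1.1.2. Earlier work.** — Jacquet, Lapid and Rogawski [JLR99, LR03] computed the periods of truncated cuspidal Eisenstein series. Lapid [Lap06] combined this with bounds for those series to expand Jacquet's relative trace formula. The contribution to $J(x,f)$ of certain regular cuspidal data was found in [BCZ22]. The complete expansion is due to Chaudouard [Cha22], and we know of no other proof. An analogue for the Rankin–Selberg period is in [Boi26].

### 1.2. The main theorem

The notation is recalled in §2.1. The definitions and measures agree with those of [Cha22].

**1.2.1. Intertwining periods.** — Let $P=MN_P$ be a standard parabolic subgroup and $\pi\in\Pi_{\rm disc}(M)$. Let $\mathcal A_{P,\pi}$ be the space of $K$-finite automorphic forms induced from $\pi$, and put $\varphi_\lambda=e^{\langle\lambda,H_P(\cdot)\rangle}\varphi$.

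Let $\mathcal L_2(M)$ be the set of Levi subgroups obtained from $M$ by merging some disjoint pairs of blocks of equal size. Let $\mathcal F_2(M)$ be the set of parabolic subgroups with Levi factor in $\mathcal L_2(M)$.

Suppose that $R\in\mathcal F_2(M)$ contains $P$. Let $\xi$ be the permutation matrix that exchanges the two blocks of each merged pair. Choose $\tilde\xi\in M_R(F)$ with $\tilde\xi\,\iota(\tilde\xi)^{-1}=\xi$, and put $M_\xi=G'\cap\tilde\xi^{-1}M\tilde\xi$. For $\varphi\in\mathcal A_{P,\pi}$ define
$$J_R(\varphi,\lambda)=\int_{A_{R'}^\infty M_\xi(F)N_{R'}(\mathbb A)\backslash G'(\mathbb A)}\varphi_{\lambda^R}(\tilde\xi h)\,dh. \tag{1}$$
Any $Q\in\mathcal F_2(M)$ is uniquely $w^{-1}Rw$ with $R$ standard and $w\in W(P;R)$. Put $J_Q(\varphi,\lambda)=J_R(M(w,\lambda)\varphi,w\lambda)$.

**1.2.2. Relative characters.** — Fix a normal open subgroup $K_0$ of the finite part of $K$ under which $f$ is bi-invariant. For a $K_\infty$-type $\tau$, put
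$$\mathcal J_{Q,\pi,\tau}(x,f,\lambda)=\sum_\varphi E(x,I_P(\lambda,f)\varphi,\lambda)\,\overline{J_Q(\varphi,-\bar\lambda)} .$$
Here $\varphi$ runs over an orthonormal basis of the $\tau$-isotypic, $K_0$-fixed part of $\mathcal A_{P,\pi}$.

**Theorem 1.2.2.1** (Chaudouard). —

1. *The integral (1) converges absolutely if $\Re\langle\lambda,\alpha^\vee\rangle$ is large for all $\alpha\in\Delta_P^R$. Each $J_Q(\varphi,\lambda)$ extends meromorphically to $\mathfrak a_{M,\mathbb C}^{G,*}$.*
2. *Each $\mathcal J_{Q,\pi,\tau}$ is holomorphic near $i\mathfrak a_M^{G,*}$, and $\sum_\tau\mathcal J_{Q,\pi,\tau}$ converges in the Schwartz space of $i\mathfrak a_M^{G,*}$. For $L=M_Q$, the restriction $\mathcal J_{L,\pi}$ of this sum to $i\mathfrak a_M^{L,*}$ is independent of $Q\in\mathcal P(L)$.*
3. *We have*
$$J(x,f)=\sum_{P}|\mathcal P(M)|^{-1}\sum_{L\in\mathcal L_2(M)}2^{-\dim\mathfrak a_L}\sum_{\pi\in\Pi_{\rm disc}(M)}\int_{i\mathfrak a_M^{L,*}}\mathcal J_{L,\pi}(x,f,\lambda)\,d\lambda ,$$
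*where $P=MN_P$ runs over the standard parabolic subgroups. The same expression with $|\mathcal J_{L,\pi}|$ is at most $\|x\|^N\|f\|$. Here $N$ depends only on $G$, and $\|f\|$ is a continuous seminorm on the $K_0$-bi-invariant Schwartz functions.*

### 1.3. About the proof

**1.3.1. The two simplifications.** — As in [Lap06, Cha22], we truncate the period at a parameter $T$, expand spectrally, and let $T\to\infty$. Two steps make the proof in [Cha22] long.

The first is a uniform bound for Eisenstein series induced from residual representations. It is derived there from an exact inner product formula, which involves intertwining operators at non-unitary points. Controlling them takes §§2.3 and 3.2–3.6 of that paper. We never estimate these terms. Along $T,2T,3T,\dots$ they are killed by a difference operator with small coefficients. Since the truncated norm increases, this bounds it by its main term (§3.2).

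The second is the equality of regularized and intertwining periods, deduced in [Cha22, §5.2] from the cuspidal case by taking residues. We observe that the difference of the two periods is an invariant linear form. By unfolding, it vanishes on sections supported in the open orbit at one split place, and this forces it to be zero (§5.2).

The same difference operators also isolate and bound the main terms of the truncated period. We do not reprove the auxiliary results of [Cha22] that we bypass, such as its bounds off the unitary axis.

**1.3.2. Sources.** — No result of [Cha22] is used. The published results we need are stated where they occur. Among them is Arthur's asymptotic inner product formula, which we use only for a fixed vector and fixed parameters.

Several ideas are borrowed.

- Bounding Eisenstein series through truncated norms and $L$-functions is Lapid's method [Lap06, Lap13].
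- Exploiting the exact dependence on $T$ to strengthen an asymptotic formula goes back to Arthur [Art82b]. Limits like that of §7.1 are computed there and in [Lap11].
- The vanishing of regularized periods for local reasons is Bernstein's argument; see [JLR99, Lap11] and, for general symmetric spaces, [CC26]. Testing invariant forms on an open orbit is a standard part of Bruhat theory.
- From [Cha22] we take the idea that holomorphy of the main term controls both the poles of the periods and their dependence on $Q$.

### 1.4. Organization

Section 2 collects notation and standard facts. Section 3 bounds Eisenstein series. Sections 4 and 5 compute the main term of their truncated periods. Section 6 estimates the relative characters, and Section 7 passes to the limit.

## 2. Preliminaries

### 2.1. Notation

**2.1.1. Groups and measures.** — We use Arthur's notation $\mathfrak a_P^Q$, $\Delta_P^Q$, $\hat\tau_P^Q$, $H_P$, $\rho_P$, $\mathcal P(M)$, $\mathcal L(M)$, $\mathcal F(M)$. The projections of $\lambda$ to $\mathfrak a_{R,\mathbb C}^*$ and $\mathfrak a_{0,\mathbb C}^{R,*}$ are $\lambda_R$ and $\lambda^R$. The standard maximal compact subgroups of $G(\mathbb A)$ and $G'(\mathbb A)$ are $K$ and $K'$. Put $P'=P\cap G'$. Under the identification $\mathfrak a_{P'}=\mathfrak a_P$ we have $\rho_P=2\rho_{P'}$.

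The measure on $A_P^\infty\simeq\mathfrak a_P$ gives covolume $1$ to $\mathrm{Hom}(X^*(P),\mathbb Z)$. It is $2^{\dim\mathfrak a_P}$ times the measure on $A_{P'}^\infty$. We use quotient measures on $\mathfrak a_P^Q$, dual measures on $i\mathfrak a_P^{Q,*}$, and measures on groups compatible with the Iwasawa decomposition. Put
$$\theta_Q(\lambda)=\mathrm{vol}(\mathfrak a_Q^G/\mathbb Z\Delta_Q^\vee)^{-1}\prod_{\alpha\in\Delta_Q}\langle\lambda,\alpha^\vee\rangle .$$

Write $[G]_{P,0}=A_P^\infty M(F)N_P(\mathbb A)\backslash G(\mathbb A)$ and $[G]_0=[G]_{G,0}$, and likewise for $G'$. Let $\|g\|\ge1$ be a height on $[G]_0$. Representations in $\Pi_{\rm disc}(M)$ are trivial on $A_P^\infty$.

We call $i\mathfrak a_P^{G,*}$ *the axis*. A statement holds for *general* $\lambda\in\mathfrak a_{P,\mathbb C}^{G,*}$ if it holds outside countably many affine hyperplanes. General points are dense in the axis.

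**2.1.2. Weyl groups.** — Let ${}_RW_P$ be the set of minimal representatives of $W^R\backslash W/W^P$. For $w\in{}_RW_P$, the group $P_w=(M\cap w^{-1}Rw)N_P$ is a standard parabolic subgroup. Let $W(P;R)$ be the set of $w$ with $P_w=P$. The map $(R,w)\mapsto Q=w^{-1}Rw$, for $R$ standard and $w\in W(P;R)$, is a bijection onto $\mathcal F(M)$.

Throughout, $T$ is a sufficiently regular point of the positive chamber of $\mathfrak a_0^G$. Put $T_Q=w^{-1}T_R$. This point lies in the open facet attached to $Q$. Hence the $T_Q$ are pairwise distinct, and $T_Q$ has positive coordinates in the basis $\Delta_Q^\vee$.

### 2.2. Two elementary lemmas

**2.2.1. Recurrences.** — Let $\mathsf S$ be the shift on sequences $(r_k)_{k\ge1}$, so that $(\mathsf Sr)_k=r_{k+1}$. Call $\mathsf B=z^d+\sum_{j<d}b_jz^j$ *contracting* if $\sum|b_j|\le\frac12$. For bounded $d$, this holds as soon as the roots are small enough.

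**Lemma 2.2.1.1.** —

1. *If $\mathsf B$ is contracting and $\mathsf B(\mathsf S)r=0$, then $|r_k|\le2^{1-k/d}\max_{j\le d}|r_j|$. (If $d=0$, then $r=0$.)*
2. *If $\mathsf B$ is contracting, $v$ is non-negative and non-decreasing, and $\mathsf B(\mathsf S)(v-p)=0$, then $v_k\le3\max_{0\le j\le d}|p_{k+j}|$.*
3. *If $\mathsf B$ and $r$ depend smoothly on a parameter and $\mathsf B(\mathsf S)r=0$, then $\mathsf B(\mathsf S)^{e+1}Dr=0$ for each differential operator $D$ of order at most $e$ in the parameter.*

**Proof.** — Assertion 1 follows by induction from $|r_{k+d}|\le\frac12\max_{0\le j<d}|r_{k+j}|$. For assertion 2, monotonicity gives
$$\tfrac12v_k\le\tfrac12v_{k+d}\le|(\mathsf B(\mathsf S)v)_k|=|(\mathsf B(\mathsf S)p)_k|\le\tfrac32\max_{0\le j\le d}|p_{k+j}| .$$
For assertion 3, differentiate $\mathsf B^j(\mathsf S)r=0$ once and apply $\mathsf B(\mathsf S)$. This gives $\mathsf B^{j+1}(\mathsf S)\partial r=0$, and we iterate. $\square$

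**2.2.2. Division.** — From now on, differential operators on vector spaces have constant coefficients.

**Lemma 2.2.2.1.** — *On a Euclidean space, let $q$ be a finite product of functions $\ell$ or $e^{i\ell}-1$, where the $\ell$ are non-zero real linear forms. For each $D$ there are $C,D_1,\dots,D_r$ such that every smooth $g$ satisfies*
$$|Dg(\lambda)|\le\sum_j\ \sup_{\|\mu-\lambda\|\le C}|D_j(qg)(\mu)| .$$

**Proof.** — We may assume that there is one factor and that $\ell$ is the first coordinate $x_1$. Where $x_1$ is at distance at least $1$ from the zeros of $q$, all derivatives of $1/q$ are bounded. Within distance $1$ of a zero $c$, all derivatives of $(x_1-c)/q$ are bounded, uniformly in $c$, and
$$\frac{(qg)(x)}{x_1-c}=\int_0^1\partial_1(qg)(c+t(x_1-c),x_2,\dots)\,dt .\qquad\square$$

### 2.3. Eisenstein series

**2.3.1. Exponents.** — We use Langlands' theory [MW94]. In particular, $E(\varphi,\lambda)$ and $M(w,\lambda)$ are holomorphic near the axis and satisfy the functional equations, and $M(w,\lambda)$ is unitary on the axis. For general $\lambda$, the constant term along a standard $R$ is
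$$E(\varphi,\lambda)_R=\sum_{w\in{}_RW_P}E^R(M(w,\lambda)\varphi_{P_w},w\lambda) \tag{2}$$
by [BL24, Lemma 6.10]. We discard the $w$ for which $\varphi_{P_w}=0$ for all $\varphi\in\mathcal A_{P,\pi}$.

By [MW89], $\varphi_{P_w}$ is an eigenfunction of $A_{P_w}^\infty$ with character $\rho_{P_w}+\nu_w$. On each block of $M$, the vector $\nu_w$ is $-1/r$ times the half-sum of the roots of that block in $N_{P_w}$, for some integer $1\le r\le n$. So the term $w$ of (2) is an eigenfunction of $A_R^\infty$ with character $\rho_R+\mu_{R,w}(\lambda)$, where
$$\mu_{R,w}(\lambda)=(w(\lambda+\nu_w))_R .$$
Only finitely many affine maps $\mu_{R,w}$ occur as $\pi$ varies.

Call $(R,w)$ *leading* if $w\in W(P;R)$, and *secondary* otherwise. For a leading pair and $Q=w^{-1}Rw$, we have $\langle\mu_{R,w}(\lambda),T\rangle=\langle\lambda,T_Q\rangle$. For a secondary pair,
$$\Re\langle\mu_{R,w}(\lambda),T\rangle=\langle w\nu_w,T_R\rangle<0\quad\text{on the axis}. \tag{3}$$
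Indeed, $M\cap N_{P_w}=M\cap w^{-1}N_Rw$ is non-trivial, and the roots of $N_R$ are positive on $T_R$. It follows that, for general $\lambda$, the value $\mu_{R,w}(\lambda)$ of a leading pair is taken by no other pair.

**2.3.2. Moderate and rapid families.** — Fix $K_0$. Let $\mathfrak t=(P,\pi,\tau)$ run over the triples for which the $\tau$-isotypic, $K_0$-fixed part $V_{\mathfrak t}$ of $\mathcal A_{P,\pi}$ is non-zero.

Put $\Delta=1-\Omega_G+2\Omega_{K_\infty}$, where the Casimir elements come from the form $\mathrm{Tr}_{E\otimes\mathbb R/\mathbb R}\,\mathrm{tr}(Y_1Y_2)$. This operator is elliptic. For $\lambda$ on the axis, it acts on $V_{\mathfrak t}$ through $I_P(\lambda)$ by a scalar
$$\Delta_{\mathfrak t}(\lambda)=\Delta_{\mathfrak t}(0)+\|\lambda\|^2\ge1,$$
for a suitable Euclidean norm. Müller's bound for the discrete spectrum ([Mül98], [Mül02, §6]) says that
$$\sum_{\mathfrak t}\dim V_{\mathfrak t}\cdot\Delta_{\mathfrak t}(0)^{-a}<\infty\quad\text{for large }a. \tag{4}$$

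A family $(g_{\mathfrak t})$ of smooth functions on the axes is *moderate* if, for each $D$, we have $\|Dg_{\mathfrak t}(\lambda)\|\ll\Delta_{\mathfrak t}(\lambda)^a$ for some $a$, uniformly in $\mathfrak t$ and $\lambda$. It is *rapid* if this holds for every real $a$. The product of a moderate and a rapid family is rapid. By (4), every Schwartz seminorm of a rapid family is summable over $\mathfrak t$.

### 2.4. Truncation

**2.4.1. The operators.** — For standard $Q$, the mixed truncation is
$$\Lambda_m^{T,Q}\phi(h)=\sum_{P_1\subset Q}(-1)^{\dim\mathfrak a_{P_1}^Q}\sum_{\delta\in P_1'(F)\backslash Q'(F)}\hat\tau_{P_1}^Q(H_{P_1}(\delta h)-T)\,\phi_{P_1}(\delta h),$$
with $P_1$ standard. Arthur's operator $\Lambda^{T,Q}$ is given by the same formula without primes. Put $I^{T,Q}(\phi)=\int_{[G']_{Q',0}}\Lambda_m^{T,Q}\phi$. We drop $Q$ when $Q=G$.

Both operators send functions of uniform moderate growth continuously to rapidly decreasing functions; see [Art80, Lemma 1.4] and its mixed version [JLR99, Proposition 8], [LR03, §8], [Zyd22, §3]. In particular, for fixed $T$ and $N$ there are finitely many $Y_j\in\mathcal U(\mathfrak g_\infty)$ such that smooth $K_0$-invariant functions on $[G]_0$ satisfy
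$$|I^T(\phi)|\le\sum_j\sup_g\|g\|^{-N}|Y_j\phi(g)| . \tag{5}$$

**2.4.2. Dependence on $T$.** — Arthur [Art81, §2] defines functions $\Gamma_Q(\cdot,X)$, compactly supported on $\mathfrak a_Q^G$, by
$$\hat\tau_{P_1}(H-X)=\sum_{Q\supset P_1}(-1)^{\dim\mathfrak a_Q^G}\hat\tau_{P_1}^Q(H)\,\Gamma_Q(H,X).$$
By [Art81, Lemma 2.2],
$$\gamma_Q(\mu,X):=\int_{\mathfrak a_Q^G}\Gamma_Q(H,X)e^{\langle\mu,H\rangle}dH=\sum_{R\supset Q}p_{Q,R,\mu}(X)\,e^{\langle\mu_R,X\rangle}. \tag{6}$$
The $p_{Q,R,\mu}$ are polynomials of degree less than $n$, and $p_{Q,Q,\mu}=\theta_Q(\mu)^{-1}$ if $\theta_Q(\mu)\neq0$. (At singular $\mu$, take the constant Laurent coefficient of Arthur's formula along a generic line.)

Let $\phi$ be an automorphic form on $[G]_0$ whose constant terms are finite sums $\phi_Q=\sum_\mu e^{\langle\mu,H_Q\rangle}\phi_{Q,\mu}$, where $A_Q^\infty$ acts on $\phi_{Q,\mu}$ by $\rho_Q$. The $\mu$ with $\phi_{Q,\mu}\ne0$ are its *exponents along $Q$*. For such $\mu$ and $R\supset Q$, the projection $\mu_R$ is an exponent along $R$, since $\phi_Q=(\phi_R)_Q$.

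The definition of $\Gamma_Q$ gives, for dominant $X$,
$$\Lambda_m^{T+X}\phi(h)=\sum_Q\sum_{\delta\in Q'(F)\backslash G'(F)}\Gamma_Q(H_Q(\delta h)-T,X)\,\Lambda_m^{T,Q}\phi(\delta h).$$
Unfold and integrate first over $A_{Q'}^\infty/A_{G'}^\infty$, using $\rho_Q=2\rho_{Q'}$. The result is
$$I^{T+X}(\phi)=\sum_{Q,\mu}2^{-\dim\mathfrak a_Q^G}\,e^{\langle\mu,T\rangle}\,\gamma_Q(\mu,X)\,I^{T,Q}(\phi_{Q,\mu}). \tag{7}$$
For two such forms, the same computation on $G$ gives
$$\langle\Lambda^{T+X}\phi,\psi\rangle=\sum_{Q,\mu,\mu'}e^{\langle\mu+\bar\mu',T\rangle}\,\gamma_Q(\mu+\bar\mu',X)\,\langle\Lambda^{T,Q}\phi_{Q,\mu},\psi_{Q,\mu'}\rangle . \tag{8}$$

Letting $X$ vary, we see that $I^T(\phi)$ and $\langle\Lambda^T\phi,\psi\rangle$ are finite sums $\sum_\nu p_\nu(T)e^{\langle\nu,T\rangle}$ with $\deg p_\nu<n$. In the first case each $\nu$ is an exponent of $\phi$. In the second, $\nu=\mu+\bar\mu'$ for exponents of $\phi$ and $\psi$ along the same parabolic subgroup. We call $p_0$ the *polynomial part*. Working in $M_Q$, we see that $I^{T,Q}(\phi_{Q,\mu})$ is a sum of the same kind in the variable $T^Q$.

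**2.4.3. Regularized periods.** — Call $\phi$ *regular* if $0$ is not an exponent along any proper parabolic subgroup. For regular $\phi$, the polynomial part of $I^T(\phi)$ is a constant, the regularized period. It is $G'(\mathbb A_f)$-invariant, and it equals $\int_{[G']_0}\phi$ whenever this integral converges absolutely. See [JLR99, Theorem 9], [LR03, §8.4] and [Zyd22, Theorem 4.1].

## 3. Discrete Eisenstein series on the unitary axis

### 3.1. Unitary intertwining operators

**3.1.1.** The following lemma assembles known estimates, in the manner of [Lap13].

**Lemma 3.1.1.1.** — *The family of operators $M(w,\lambda)|_{V_{\mathfrak t}}$, for $w\in W(P;R)$, is moderate.*

**Proof.** — By the cocycle relation we may assume that $w$ exchanges two adjacent blocks, carrying $\pi_1$ and $\pi_2$. The operator then depends on one variable $s\in i\mathbb R$. It is the product of normalized local operators and of
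$$n(s)=\frac{L(s,\pi_1\times\pi_2^\vee)}{\varepsilon(s,\pi_1\times\pi_2^\vee)\,L(1+s,\pi_1\times\pi_2^\vee)} .$$

In unitary representations, each element of $\mathcal U(\mathfrak g_\infty)$ is dominated by a power of $\Delta$. So the highest weight of $\tau$ and the infinitesimal character of $\pi$ are polynomially bounded in $\Delta_{\mathfrak t}(0)$.

Only the local operators at a finite set of places, determined by $K_0$, matter. By [MS04, Proposition 0.2], each of their derivatives on $i\mathbb R$ is bounded by a polynomial in the highest weight of $\tau$, uniformly over discrete $\pi$.

It remains to treat $n(s)$. Let $\pi_j$ correspond to the cuspidal representation $\sigma_j$ and the integer $d_j$ in the classification of [MW89]. Put $L(z)=L(z,\sigma_1\times\sigma_2^\vee)$. The quotient of $L$-functions above telescopes to $\prod_bL(s+1-b)/L(s+b)$, where
$$b=\tfrac12|d_1-d_2|+j,\qquad1\le j\le\min(d_1,d_2).$$
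In particular $b\geq1$. The functional equation gives
$$n(s)=c\,q^s\prod_b\overline{L(b+s)}\big/L(b+s)\qquad(s\in i\mathbb R).$$
Here $|c|=1$, and $q\ge1$ is a bounded power of the arithmetic conductor. The latter is bounded in terms of $K_0$ [MS04, §2].

Write $L(z)=(z-1)^{-\delta}L^*(z)\prod_j\Gamma_{\mathbb R}(z+\kappa_j)$, where $\delta=1$ if $\sigma_1\simeq\sigma_2$ and $\delta=0$ otherwise. The first factor contributes to $n(s)$ a function with bounded derivatives.

The $\kappa_j$ are polynomially bounded in $\Delta_{\mathfrak t}(0)$, and $\Re\kappa_j\ge-1+2/(n^2+1)$ by [MS04, §3]. So the logarithmic derivatives of the gamma factors at $b+s$ are moderate.

Finally, $L^*$ is entire and bounded in vertical strips by a polynomial in $|z|$ and the analytic conductors. By Cauchy's formula, so are its derivatives. Brumley's theorem [Lap13, Proposition 3.5 and Appendix] gives such a bound for $1/L^*$ on $\Re z\ge1$. Hence $n(s)$ is moderate. $\square$

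### 3.2. The uniform bound

**3.2.1. Two facts about truncated norms.** — Let $\phi$ be automorphic and $T_1-T$ dominant. By [Art80, Lemma 1.1], $\Lambda^{T_1}\Lambda^T\phi=\Lambda^T\phi$. Self-adjointness [Art80, Lemma 1.3] then gives
$$\|\Lambda^T\phi\|^2=\langle\Lambda^T\phi,\phi\rangle=\langle\Lambda^T\phi,\Lambda^{T_1}\phi\rangle .$$
By Cauchy–Schwarz,
$$\|\Lambda^T\phi\|\le\|\Lambda^{T_1}\phi\| . \tag{9}$$

Next, for $\lambda,\lambda'$ on the axis, put
$$\omega_k(\lambda,\lambda')=\sum_R\ \sum_{w,w'\in W(P;R)}\langle M(w,\lambda)\varphi,M(w',\lambda')\varphi\rangle\,\frac{e^{k\langle w\lambda-w'\lambda',T\rangle}}{\theta_R(w\lambda-w'\lambda')},$$
where $R$ runs over the standard parabolic subgroups associate to $P$. Arthur's formula ([Art82a, §9]; a short proof is in [Lap11]) says that $\omega_k$ is smooth and that, for fixed $\varphi,\lambda,\lambda'$,
$$r_k(\lambda,\lambda'):=\langle\Lambda^{kT}E(\varphi,\lambda),E(\varphi,\lambda')\rangle-\omega_k(\lambda,\lambda')\longrightarrow0\qquad(k\to\infty). \tag{10}$$

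**3.2.2. The bound.** —

**Theorem 3.2.2.1.** — *There is $N$, depending only on $G$, with the following property. Given $K_0$, $Y\in\mathcal U(\mathfrak g_\infty)$ and a differential operator $D$ in $\lambda$, there are $C$ and $a$ such that*
$$|DYE(g,\varphi,\lambda)|\le C\,\Delta_{\mathfrak t}(\lambda)^a\,\|g\|^N\,\|\varphi\|$$
*for all $\mathfrak t$, $\varphi\in V_{\mathfrak t}$, $g\in[G]_0$ and $\lambda$ on the axis.*

**Proof.** — Assume that $\|\varphi\|=1$ and that $D$ is real of order $e$. Put
$$\mathsf B(z)=\prod\Big(z-e^{\langle\mu_{R,w}(\lambda)+\overline{\mu_{R,w'}(\lambda')},\,T\rangle}\Big)^n ,$$
the product being over the $(R,w,w')$ for which $(R,w)$ or $(R,w')$ is secondary. By (3), after replacing $T$ by a large multiple, $\mathsf B^{2e+1}$ is contracting for all $\mathfrak t$ and all $\lambda,\lambda'$ on the axis.

For general $(\lambda,\lambda')$, §2.4.2 shows that $r_k$ is a finite sum of terms $p(k)z^k$ with $\deg p<n$. Each $z$ is a root of $\mathsf B$ or has modulus $1$. A sum of such terms with $|z|=1$ tends to zero only if it is identically zero. So (10) gives $\mathsf B(\mathsf S)r=0$. By continuity this holds for all $\lambda,\lambda'$ on the axis.

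Apply $D$ in both variables and set $\lambda'=\lambda$. Lemma 2.2.1.1(3) gives $\mathsf B^{2e+1}(\mathsf S)(v-p)=0$, where
$$v_k=\|\Lambda^{kT}DE(\varphi,\lambda)\|^2,\qquad p_k=D_\lambda D_{\lambda'}\,\omega_k\big|_{\lambda'=\lambda}.$$
Clear the denominators in $\omega_k$ and apply Lemmas 3.1.1.1 and 2.2.2.1. This gives $|p_k|\ll k^a\Delta_{\mathfrak t}(\lambda)^a$ for some $a$. By (9), $v$ is non-decreasing. Lemma 2.2.1.1(2) therefore yields
$$v_k\ll k^a\,\Delta_{\mathfrak t}(\lambda)^a ,$$
uniformly in $k,\mathfrak t,\varphi,\lambda$.

We now pass to pointwise bounds. Put $\phi=DE(\varphi,\lambda)$. For every fundamental weight $\varpi$ and $\gamma\in G(F)$, we have $\langle\varpi,H_0(\gamma g)\rangle\le c(1+\log\|g\|)$. So, $T$ being large, $\Lambda^{kT}\phi(g)=\phi(g)$ when $1+\log\|g\|\le k$. Hence
$$\int_{[G]_0}|\phi(g)|^2\|g\|^{-1}dg\le\sum_{k\ge1}\exp(2-k)\,v_k\ll\Delta_{\mathfrak t}(\lambda)^a .$$
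By Leibniz' rule, a bound of the same kind holds for $\Delta^j\phi=D\big(\Delta_{\mathfrak t}(\lambda)^jE(\varphi,\lambda)\big)$.

Let $U$ be a fixed compact neighbourhood of $1$ in $G(\mathbb A)$. Elliptic regularity and Sobolev's inequality give, for some $j_0$,
$$|Y\phi(g)|^2\ll\sum_{j\le j_0}\int_U|\Delta^j\phi(gy)|^2dy\ll\|g\|^{2N}\sum_{j\le j_0}\int_{[G]_0}|\Delta^j\phi(y)|^2\|y\|^{-1}dy .$$
The last step holds because the fibres of $gU\to G(F)\backslash G(\mathbb A)$ have size bounded by a fixed power of $\|g\|$ [MW94, I.2.4]. $\square$

## 4. Truncated Flicker–Rallis periods

### 4.1. The coefficient of an isolated exponent

**4.1.1.** Let $\phi$ be as in §2.4.2, and write $I^T(\phi)=\sum_\nu p_\nu(T)e^{\langle\nu,T\rangle}$.

**Lemma 4.1.1.1.** — *Suppose that $\nu$ is an exponent of $\phi$ along $R$ and along no other standard parabolic subgroup. Then the polynomial part $c$ of $I^{T,R}(\phi_{R,\nu})$ is constant, and $p_\nu=2^{-\dim\mathfrak a_R^G}\,c/\theta_R(\nu)$.*

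**Proof.** — For $R_1\supsetneq R$, the projection $\nu_{R_1}$ is an exponent along $R_1$, so it differs from $\nu$. In particular $\theta_R(\nu)\ne0$.

Compare the polynomial coefficients of $e^{\langle\nu,T\rangle}e^{\langle\nu,X\rangle}$ in (7). On the left it is $p_\nu(T+X)$. The term $(Q,\mu)$ on the right has its exponents in $X$ inside $\mathfrak a_{Q,\mathbb C}^*$, and its exponents in $T$ inside $\mu+\mathfrak a_{0,\mathbb C}^{Q,*}$. So it contributes only if $\mu=\nu$, and then $Q=R$. By (6),
$$p_\nu(T+X)=2^{-\dim\mathfrak a_R^G}\,c(T)/\theta_R(\nu).$$
The right side does not involve $X$, so both sides are constant. $\square$

### 4.2. The main term

**4.2.1.** Let $\varphi\in\mathcal A_{P,\pi}$, let $\lambda$ be general, and let $Q=w^{-1}Rw\in\mathcal F(M)$. Define $\mathcal P_Q(\varphi,\lambda)$ to be the polynomial part of
$$I^{T,R}\big(E^R(M(w,\lambda)\varphi,(w\lambda)^R)\big).$$
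It is a constant by §2.3.1 and Lemma 4.1.1.1. Put $z_Q=e^{\langle\lambda,T_Q\rangle}$ and
$$u_k(\varphi,\lambda)=I^{kT}(E(\varphi,\lambda)),\qquad m_k(\varphi,\lambda)=\sum_{Q\in\mathcal F(M)}2^{-\dim\mathfrak a_Q^G}\,\frac{\mathcal P_Q(\varphi,\lambda)}{\theta_Q(\lambda)}\,z_Q^k .$$
By (5), $u_k$ is meromorphic in $\lambda$ and holomorphic near the axis. From now on put
$$\mathsf A(z)=\prod_{Q\in\mathcal F(M)}(z-z_Q),\qquad\mathsf A_Q(z)=\frac{\mathsf A(z)}{z-z_Q},\qquad\mathsf B(z)=\prod_{(R,w)\text{ secondary}}\big(z-e^{\langle\mu_{R,w}(\lambda),T\rangle}\big)^n .$$
Using (3), fix $T$ so large that $\mathsf B$ is contracting on the axis for every $\pi$. Then $|\mathsf B(z_Q)|\ge\frac12$ there.

Let $\mathsf U$ be the polynomial of degree less than $\deg\mathsf{AB}$ with $\mathsf U\equiv1\bmod\mathsf A$ and $\mathsf U\equiv0\bmod\mathsf B$. Its coefficients are polynomials in the roots of $\mathsf{AB}$, divided by the resultant $\prod_Q\mathsf B(z_Q)$. So they are holomorphic near the axis, and all their derivatives are bounded on it, uniformly in $\pi$.

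**Proposition 4.2.1.1.** — *Each $\mathcal P_Q(\varphi,\lambda)$ is meromorphic in $\lambda$, and each $m_k$ is holomorphic near the axis. Moreover*
$$\mathsf B(\mathsf S)(u-m)=0,\qquad m=\mathsf U(\mathsf S)u, \tag{11}$$
$$\mathsf A_Q(z_Q)\,\mathcal P_Q=\frac{2^{\dim\mathfrak a_Q^G}\,\theta_Q}{z_Q\,\mathsf B(z_Q)}\ \big(\mathsf A_Q(\mathsf S)\mathsf B(\mathsf S)u\big)_1 . \tag{12}$$

**Proof.** — Let $\lambda$ be general. By (2) and Lemma 4.1.1.1, $m_k$ is the part of $u_k$ coming from the leading exponents. By §2.4.2, the rest is killed by $\mathsf B(\mathsf S)$. Since $\mathsf A(\mathsf S)m=0$, this gives (11). The operator $\mathsf A_Q(\mathsf S)\mathsf B(\mathsf S)$ kills everything in $u$ except the term $Q$ of $m$, which gives (12). The function $\mathsf A_Q(z_Q)$ is not identically zero, because the points $T_Q$ are distinct. Hence (12) gives the meromorphy and (11) the holomorphy. $\square$

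## 5. Identification with intertwining periods

### 5.1. The open orbit

**5.1.1. Convergence.** — The *two-block case* is the case $n=2r$, $M=G_r\times G_r$. In this case put
$$\Omega=\{g\in G:\ g\,\iota(g)^{-1}\in P\xi P\}.$$
This is an open $F$-subvariety, stable under $P$ on the left and $G'$ on the right. The set $P(F)\backslash\Omega(F)$ consists of the subspaces $V\subset E^n$ with $E^n=V\oplus\iota V$. These correspond to the $E$-vector space structures on $F^n$, which are all conjugate under $G'(F)$. Thus $\Omega(F)=P(F)\tilde\xi G'(F)$. The stabilizer of $P\tilde\xi$ in $G'$ is $M_\xi$, and $\tilde\xi M_\xi\tilde\xi^{-1}=\{(g,\iota g):g\in G_r\}$.

By $K$-finiteness, $e^{-\langle\rho_P,H_P(m)\rangle}\varphi(mk)$ is a finite sum of terms $c(k)\psi_1(m_1)\psi_2(m_2)$, with $c$ bounded and $\psi_j\in L^2([G_r]_0)$. Integrate in (1) first over $A_{G'}^\infty M_\xi(F)\backslash M_\xi(\mathbb A)\simeq[G_r]_0$, and apply Cauchy–Schwarz. The integral of the absolute value is then bounded by a multiple of
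$$\int_{M_\xi(\mathbb A)\backslash G'(\mathbb A)}e^{\langle\Re\lambda+\rho_P,\,H_P(\tilde\xi h)\rangle}\,dh .$$
This integral, which does not involve $\pi$, is finite for sufficiently positive $\Re\lambda$ [JLR99, Lemma 27].

**5.1.2. A local lemma.** — Fix a finite place $v$ of $F$ that splits in $E$. Say that $\varphi$ is *supported in $\Omega$ at $v$* if $\varphi(g)=0$ whenever $g_v\notin\Omega(F_v)$.

**Lemma 5.1.2.1.** — *Let $P\neq G$ and let $\lambda$ be general. Let $\ell$ be a non-zero linear form on $\mathcal A_{P,\pi}$, invariant under $G'(F_v)$ acting by $I_P(\lambda)$. Then we are in the two-block case, and $\ell(\varphi)\ne0$ for some $\varphi$ supported in $\Omega$ at $v$.*

**Proof.** — We have $G(F_v)=G'(F_v)^2$ and $\pi_v=\sigma_1\boxtimes\sigma_2$. Fixing a suitable vector away from $v$, we get a non-zero invariant pairing between the representations of $G'(F_v)$ induced from $\sigma_{1,\lambda}$ and $\sigma_{2,\lambda}$. By Frobenius reciprocity it has the form
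$$(f_1,f_2)\mapsto\int_{K'_v}\langle\beta(kf_1),f_2(k)\rangle\,dk .$$
Here $\beta$ is a non-zero map from the Jacquet module along $P'$ of the first representation to $(\sigma_2^\vee)_{-\lambda}$.

By the geometric lemma [BZ77, §2.12], the Jacquet module is filtered by the Bruhat cells $w\in{}_PW_P$, with the open cell at the bottom. On the piece $w$, the generalized eigencharacters of the centre of $M'(F_v)$ are twists by $(w\lambda)_P$ of finitely many characters independent of $\lambda$. Since $\lambda$ is general, this piece has no non-zero map to $(\sigma_2^\vee)_{-\lambda}$ unless $(w\mu)_P=-\mu$ for all $\mu\in\mathfrak a_P^{G,*}$.

Comparing norms, this condition forces $w\mu=-\mu$. So $w$ permutes the $b$ blocks of $M$, with trace $2-b$ on $\mathfrak a_M$. A permutation has non-negative trace. Hence $b=2$, and $w=\xi$ exchanges two blocks of equal size. This is the open cell.

It follows that $\beta(f_1)\ne0$ for some $f_1$ supported in $(P'\xi P')(F_v)$. Take a small compact open subgroup $U$ fixing $f_1$, and a $U$-invariant $f_2$ supported in $P'(F_v)U$ with $\langle\beta(f_1),f_2(1)\rangle\ne0$. The pairing of $f_1$ and $f_2$ is a positive multiple of this number. On the support of $f_1\otimes f_2$ we have $g_1g_2^{-1}\in(P'\xi P')(F_v)$, that is, $(g_1,g_2)\in\Omega(F_v)$. $\square$

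### 5.2. Equality of the two periods

**5.2.1. Descent.** — Let $R\supset P$, with $M_R=\prod_iG_{n_i}$. The function
$$m\mapsto e^{-\langle\rho_R,H_R(m)\rangle}\int_{K'}\varphi(mk)\,dk$$
on $M_R(\mathbb A)$ is a finite sum of tensors $\otimes_i\varphi_i$ of induced vectors for the blocks. Write $\lambda^R=(\lambda_i)$. The Iwasawa decomposition of $G'(\mathbb A)$ expresses $I^{T,R}(E^R(\varphi,\lambda^R))$ as the corresponding sum of products $\prod_iI^T(E(\varphi_i,\lambda_i))$. Take polynomial parts, and treat (1) in the same way. We obtain
$$\mathcal P_R(\varphi,\lambda)=\sum\prod_i\mathcal P_{G_{n_i}}(\varphi_i,\lambda_i),\qquad J_R(\varphi,\lambda)=\sum\prod_iJ_{G_{n_i}}(\varphi_i,\lambda_i), \tag{13}$$
the second formula being for $R\in\mathcal F_2(M)$.

By $K$-finiteness, absolute convergence of (1) also reduces to the blocks. For a merged pair it is §5.1.1. For an unmerged block it is the convergence of the period of a square-integrable automorphic form [Yam15, Lemma 3.1].

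**5.2.2. The identity.** —

**Theorem 5.2.2.1.** — *We have $\mathcal P_Q=J_Q$ for $Q\in\mathcal F_2(M)$, and $\mathcal P_Q=0$ for all other $Q\in\mathcal F(M)$. In particular, assertion 1 of Theorem 1.2.2.1 holds.*

**Proof.** — Replacing $(\varphi,\lambda)$ by $(M(w,\lambda)\varphi,w\lambda)$ and using (13), we may assume $Q=G$. For general $\lambda$, all the $E(\varphi,\lambda)$ are regular, since $0$ is the exponent of the leading pair $(G,1)$. So $\mathcal P_G(\varphi,\lambda)$ is the regularized period of §2.4.3. This settles the case $P=G$.

If $P\ne G$, then $\mathcal P_G(\cdot,\lambda)$ is $G'(F_v)$-invariant. By Lemma 5.1.2.1 it vanishes outside the two-block case.

In the two-block case, take $\lambda$ general with $\Re\lambda$ sufficiently positive. Let $\varphi$ be supported in $\Omega$ at $v$. If $\gamma\in G(F)$, $h\in G'(\mathbb A)$ and $\varphi(\gamma h)\ne0$, then $\gamma\in G(F)\cap\Omega(F_v)=\Omega(F)$. Hence
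$$E(h,\varphi,\lambda)=\sum_{\delta\in M_\xi(F)\backslash G'(F)}\varphi_\lambda(\tilde\xi\delta h).$$
By §5.1.1, this function is integrable on $[G']_0$, with integral $J_G(\varphi,\lambda)$. By §2.4.3, $\mathcal P_G(\varphi,\lambda)=J_G(\varphi,\lambda)$.

So the invariant form $\mathcal P_G(\cdot,\lambda)-J_G(\cdot,\lambda)$ vanishes on all $\varphi$ supported in $\Omega$ at $v$. It is zero by Lemma 5.1.2.1. Proposition 4.2.1.1 now gives the meromorphic continuation. $\square$

**5.2.3. Poles on the axis.** —

**Corollary 5.2.3.1.** — *In the two-block case, write $\pi=\pi_1\boxtimes\pi_2$. The only possible singularity of $J_G(\varphi,\lambda)$ on the axis is a simple pole at $0$, and it occurs only if $\pi_1\simeq\pi_2$.*

**Proof.** — The form $J_P$ does not depend on $\lambda$. By Proposition 4.2.1.1, the function
$$m_1=J_G(\varphi,\lambda)+\frac{J_P(\varphi)\,z_P-J_P(M(\xi,\lambda)\varphi)\,z_P^{-1}}{2\,\theta_P(\lambda)}$$
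is holomorphic near the axis. This gives the first claim.

Suppose that there is a pole, and write $\pi_1^*=\pi_1^\vee\circ\iota$. Since $J_G\ne0$, the pairing $\int_{[G_r]_0}\psi_1(g)\psi_2(\iota g)\,dg$ is non-zero on $\pi_1\times\pi_2$. So $\pi_2\simeq\pi_1^*$.

Also $J_P$ is non-zero on $\mathcal A_{P,\pi}$ or on $\mathcal A_{P,\xi\pi}$. So $\pi_1$ has a non-zero $\mathrm{GL}_r(F_u)$-invariant form at every finite place $u$. Such a form forces $\pi_{1,u}\simeq\pi_{1,u}^*$. This is clear for split $u$, and it is [Fli91, Proposition 12] otherwise. Strong multiplicity one for the discrete spectrum [JS81, MW89] gives $\pi_1\simeq\pi_1^*\simeq\pi_2$. $\square$

## 6. Estimates for relative characters

### 6.1. The spectral transform

**6.1.1.** Let $\phi$ be a smooth $K_0$-invariant function on $[G]_0$ all of whose derivatives decrease rapidly. Using an orthonormal basis of $V_{\mathfrak t}$, put
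$$\hat\phi_{\mathfrak t}(\lambda)=\sum_\varphi\langle\phi,E(\varphi,-\bar\lambda)\rangle\,\varphi\ \in V_{\mathfrak t}.$$
This is holomorphic near the axis. The functional equation and unitarity give
$$M(w,\lambda)\hat\phi_{\mathfrak t}(\lambda)=\hat\phi_{w\mathfrak t}(w\lambda). \tag{14}$$

On the axis, $\langle\phi,E(\varphi,\lambda)\rangle=\Delta_{\mathfrak t}(\lambda)^{-j}\langle\Delta^j\phi,E(\varphi,\lambda)\rangle$ for every $j$. So $(\hat\phi_{\mathfrak t})$ is rapid by Theorem 3.2.2.1. Here and below, the implied constants are bounded by finite linear combinations of the seminorms
$$\int_{[G]_0}|\Delta^j\phi(y)|\,\|y\|^N\,dy . \tag{15}$$

### 6.2. Regularity and decay

**6.2.1.** For $Q\in\mathcal F_2(M)$ put $c_{Q,\mathfrak t}(\lambda)=J_Q(\hat\phi_{\mathfrak t}(\lambda),\lambda)$. Likewise put $u_{k,\mathfrak t}(\lambda)=u_k(\hat\phi_{\mathfrak t}(\lambda),\lambda)$ and $m_{k,\mathfrak t}(\lambda)=m_k(\hat\phi_{\mathfrak t}(\lambda),\lambda)$.

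**Proposition 6.2.1.1.** — *Each $c_{Q,\mathfrak t}$ is holomorphic near the axis. The family $(c_{Q,\mathfrak t})$ is rapid, and so are $(u_{k,\mathfrak t})$ and $(m_{k,\mathfrak t})$ for each fixed $k$. Moreover*
$$\lim_{k\to\infty}\ \sum_{\mathfrak t}\int_{i\mathfrak a_M^{G,*}}|u_{k,\mathfrak t}-m_{k,\mathfrak t}|\,d\lambda=0 .$$

**Proof.** — For the holomorphy we may assume $Q=R\supset P$, by (14). Let $\Sigma$ be the set of $\alpha\in\Delta_P^R$ whose two blocks carry isomorphic representations. By (13) and Corollary 5.2.3.1, the function
$$g(\lambda)=c_{R,\mathfrak t}(\lambda)\prod_{\alpha\in\Sigma}\langle\lambda,\alpha^\vee\rangle$$
is holomorphic near the axis.

Let $\alpha\in\Sigma$. The reflection $s_\alpha$ fixes $\mathfrak t$ and the other roots in $\Sigma$. By (14) and the functional equation of $E^R$, the form $E^R(\hat\phi_{\mathfrak t}(\lambda),\lambda^R)$ is unchanged under $\lambda\mapsto s_\alpha\lambda$. By Theorem 5.2.2.1, so is $c_{R,\mathfrak t}$. Hence $g$ is odd under $s_\alpha$ and vanishes on $\langle\lambda,\alpha^\vee\rangle=0$. This holds for each $\alpha\in\Sigma$, so $c_{R,\mathfrak t}$ is holomorphic near the axis.

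For fixed $k$, the family $(u_{k,\mathfrak t})$ is rapid by (5), Theorem 3.2.2.1 and §6.1.1. By (11) and (12), the families $(m_{k,\mathfrak t})$ and $(\mathsf A_Q(z_Q)c_{Q,\mathfrak t})$ are then rapid. Up to a unitary character of the axis,
$$\mathsf A_Q(z_Q)=\prod_{Q_1\ne Q}\big(e^{\langle\lambda,T_Q-T_{Q_1}\rangle}-1\big).$$
So $(c_{Q,\mathfrak t})$ is rapid by Lemma 2.2.2.1.

Finally, let $d\geq1$ bound the degrees of all the polynomials $\mathsf B$. By (11) and Lemma 2.2.1.1(1),
$$|u_{k,\mathfrak t}-m_{k,\mathfrak t}|\le2^{1-k/d}\sum_{j\le d}|u_{j,\mathfrak t}-m_{j,\mathfrak t}| .$$
The last sum is integrable in $\lambda$ and summable over $\mathfrak t$. $\square$

## 7. The spectral expansion

### 7.1. A limit formula

**7.1.1.** In this subsection $M$ is fixed, and unlabelled integrals are over the axis.

**Lemma 7.1.1.1.** — *Let $c_Q$, for $Q\in\mathcal F(M)$, be holomorphic near the axis and Schwartz on it. Suppose that the same holds for*
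$$m_k(\lambda)=\sum_Qc_Q(\lambda)\,e^{k\langle\lambda,T_Q\rangle}/\theta_Q(\lambda),\qquad k\ge1 .$$
*Then, for $L\in\mathcal L(M)$, the restriction $c_L$ of $c_Q$ to $i\mathfrak a_M^{L,*}$ is independent of $Q\in\mathcal P(L)$, and*
$$\lim_{k\to\infty}\int m_k=\sum_{L}\int_{i\mathfrak a_M^{L,*}}c_L .$$
*Moreover $|\int m_k|\le\sum_Q\|c_Q\|$ for a Schwartz seminorm depending only on $M$.*

**Proof.** — Choose $\epsilon\in\mathfrak a_M^{G,*}$ with $\theta_Q(\epsilon)\ne0$ for all $Q$. Let $C_Q\subset\mathfrak a_Q^G$ be the cone of points $\sum_{\alpha\in\Delta_Q}h_\alpha\alpha^\vee$ with $h_\alpha\langle\epsilon,\alpha^\vee\rangle<0$ for all $\alpha$. For $\lambda$ on the axis and $t>0$,
$$\theta_Q(\lambda+t\epsilon)^{-1}=\eta_Q\int_{C_Q}e^{\langle\lambda+t\epsilon,H\rangle}dH,\qquad\eta_Q=\operatorname{sgn}\theta_Q(\epsilon).$$

Write $g^\vee(H)=\int g(\lambda)e^{\langle\lambda,H\rangle}d\lambda$. Let $b$ be smooth and compactly supported on the axis. Insert the formula above in $\int b(\lambda)m_k(\lambda+t\epsilon)\,d\lambda$ and let $t\to0$. Since $\langle\epsilon,H\rangle\le0$ on $C_Q$, dominated convergence gives
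$$\int b\,m_k=\sum_Q\eta_Q\int_{kT_Q+C_Q}(b\,c_Q)^\vee(H)\,dH .$$
Taking $b(0)=1$, replacing $b$ by $b(\cdot/r)$ and letting $r\to\infty$, we see that this also holds for $b=1$. The uniform bound follows.

For each $L$, exactly one $Q=Q(L,\epsilon)\in\mathcal P(L)$ has $\langle\epsilon,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta_Q$. Recall that $T_Q$ has positive coordinates in $\Delta_Q^\vee$. So the cones $kT_Q+C_Q$ exhaust $\mathfrak a_L^G$ for this $Q$, and leave every compact set for the others. By Fourier inversion,
$$\lim_{k\to\infty}\int b\,m_k=\sum_L\int_{i\mathfrak a_M^{L,*}}b\,c_{Q(L,\epsilon)} .$$

The left side does not depend on $\epsilon$, and the Haar measures of distinct subspaces are mutually singular. So the restriction of $c_{Q(L,\epsilon)}$ to $i\mathfrak a_M^{L,*}$ does not depend on $\epsilon$. Every $Q\in\mathcal P(L)$ occurs for some $\epsilon$. Taking $b=1$ finishes the proof. $\square$

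### 7.2. Proof of the main theorem

**7.2.1. The period of a rapidly decreasing function.** — Let $\phi$ be as in §6.1.1. Since $\phi$ is bounded, the term $Q\ne G$ of $\Lambda_m^{kT}\phi$ has $L^1$-norm on $[G']_0$ at most a multiple of
$$\int_{\mathfrak a_Q^G}\hat\tau_Q(H-kT)\,e^{-\langle\rho_Q,H\rangle}dH ,$$
which tends to $0$. Hence $I^{kT}(\phi)\to\int_{[G']_0}\phi$.

Langlands' spectral decomposition reads
$$\phi=\sum_{\mathfrak t}|\mathcal P(M)|^{-1}\int_{i\mathfrak a_M^{G,*}}E(\hat\phi_{\mathfrak t}(\lambda),\lambda)\,d\lambda .$$
By Theorem 3.2.2.1 and §6.1.1, it converges absolutely for the seminorms in (5). Therefore
$$I^{kT}(\phi)=\sum_{\mathfrak t}|\mathcal P(M)|^{-1}\int_{i\mathfrak a_M^{G,*}}u_{k,\mathfrak t}(\lambda)\,d\lambda .$$

By Proposition 6.2.1.1, we may replace $u_{k,\mathfrak t}$ by $m_{k,\mathfrak t}$ in the limit. By that proposition and Theorem 5.2.2.1, Lemma 7.1.1.1 applies to $m_{k,\mathfrak t}$. Its coefficients are $2^{-\dim\mathfrak a_Q^G}c_{Q,\mathfrak t}$ for $Q\in\mathcal F_2(M)$, and zero otherwise. The uniform bound in the lemma is summable over $\mathfrak t$, so we may pass to the limit term by term:
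$$\int_{[G']_0}\phi=\sum_{\mathfrak t}|\mathcal P(M)|^{-1}\sum_{L\in\mathcal L_2(M)}2^{-\dim\mathfrak a_L^G}\int_{i\mathfrak a_M^{L,*}}c_{L,\mathfrak t}(\lambda)\,d\lambda . \tag{16}$$
Here $c_{L,\mathfrak t}$ is the common restriction of the $c_{Q,\mathfrak t}$ for $Q\in\mathcal P(L)$. Since $(c_{Q,\mathfrak t})$ is rapid, the right side converges absolutely, with a bound by finitely many of the seminorms (15).

**7.2.2. The automorphic kernel.** — Apply this to the function $\phi$ defined by
$$\overline{\phi(y)}=\int_{A_G^\infty}\sum_{\gamma\in G(F)}f(x^{-1}a\gamma y)\,da .$$
It is $K_0$-invariant, and all its derivatives decrease rapidly. On the axis, unfolding gives
$$\overline{\langle\phi,E(\varphi,\lambda)\rangle}=\int_{G(\mathbb A)}f(g)\,E(xg,\varphi,\lambda)\,dg=E(x,I_P(\lambda,f)\varphi,\lambda).$$
Hence $\mathcal J_{Q,\pi,\tau}(x,f,\lambda)=\overline{c_{Q,\mathfrak t}(-\bar\lambda)}$. Assertion 2 of Theorem 1.2.2.1 follows from Proposition 6.2.1.1 and §7.2.1.

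The measure on $A_G^\infty$ is twice the measure on $A_{G'}^\infty$, so $J(x,f)=\frac12\int_{[G']_0}\bar\phi$. Since $\dim\mathfrak a_L=\dim\mathfrak a_L^G+1$, the complex conjugate of (16) gives the expansion in assertion 3.

Finally, unfolding bounds the seminorm (15) by
$$\int_{G(\mathbb A)}|\Delta^jf(g)|\,\|xg\|^N\,dg .$$
This is at most $\|x\|^N$ times a continuous seminorm of $f$, which gives the estimate in assertion 3. Theorem 1.2.2.1 is proved. $\square$

## References

[Art80] J. Arthur, A trace formula for reductive groups II, *Compositio Math.* 40 (1980), 87–121.

[Art81] J. Arthur, The trace formula in invariant form, *Ann. of Math.* 114 (1981), 1–74.

[Art82a] J. Arthur, On the inner product of truncated Eisenstein series, *Duke Math. J.* 49 (1982), 35–70.

[Art82b] J. Arthur, On a family of distributions obtained from Eisenstein series I, II, *Amer. J. Math.* 104 (1982), 1243–1336.

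[BCZ22] R. Beuzart-Plessis, P.-H. Chaudouard, M. Zydor, The global Gan–Gross–Prasad conjecture for unitary groups: the endoscopic case, *Publ. Math. IHÉS* 135 (2022), 183–336.

[BL24] J. Bernstein, E. Lapid, On the meromorphic continuation of Eisenstein series, *J. Amer. Math. Soc.* 37 (2024), 187–234.

[Boi26] P. Boisseau, The fine spectral expansion of the Rankin–Selberg period, arXiv:2601.02542.

[BZ77] J. Bernstein, A. Zelevinsky, Induced representations of reductive $p$-adic groups I, *Ann. Sci. ÉNS* 10 (1977), 441–472.

[CC26] P.-H. Chaudouard, C. Chen, Generic distinction of induced representations: the case of symmetric spaces, arXiv:2610.27458.

[Cha22] P.-H. Chaudouard, A spectral expansion for the symmetric space $\mathrm{GL}_n(E)/\mathrm{GL}_n(F)$, arXiv:2204.06069, revised version.

[Fli91] Y. Flicker, On distinguished representations, *J. reine angew. Math.* 418 (1991), 139–172.

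[Jac97] H. Jacquet, Automorphic spectrum of symmetric spaces, *Proc. Sympos. Pure Math.* 61 (1997), 443–455.

[JLR99] H. Jacquet, E. Lapid, J. Rogawski, Periods of automorphic forms, *J. Amer. Math. Soc.* 12 (1999), 173–240.

[JS81] H. Jacquet, J. Shalika, On Euler products and the classification of automorphic forms II, *Amer. J. Math.* 103 (1981), 777–815.

[Lap06] E. Lapid, On the fine spectral expansion of Jacquet's relative trace formula, *J. Inst. Math. Jussieu* 5 (2006), 263–308.

[Lap11] E. Lapid, On Arthur's asymptotic inner product formula of truncated Eisenstein series, *Clay Math. Proc.* 13 (2011), 309–331.

[Lap13] E. Lapid, On the Harish-Chandra Schwartz space of $G(F)\backslash G(\mathbb A)$, with an appendix by F. Brumley, in *Automorphic representations and $L$-functions*, Tata Inst. Fund. Res., 2013, 335–377.

[LR03] E. Lapid, J. Rogawski, Periods of Eisenstein series: the Galois case, *Duke Math. J.* 120 (2003), 153–226.

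[MS04] W. Müller, B. Speh, Absolute convergence of the spectral side of the Arthur trace formula for $\mathrm{GL}_n$, with an appendix by E. Lapid, *Geom. Funct. Anal.* 14 (2004), 58–93.

[Mül98] W. Müller, The trace class conjecture in the theory of automorphic forms II, *Geom. Funct. Anal.* 8 (1998), 315–355.

[Mül02] W. Müller, On the spectral side of the Arthur trace formula, *Geom. Funct. Anal.* 12 (2002), 669–722.

[MW89] C. Mœglin, J.-L. Waldspurger, Le spectre résiduel de $\mathrm{GL}(n)$, *Ann. Sci. ÉNS* 22 (1989), 605–674.

[MW94] C. Mœglin, J.-L. Waldspurger, *Décomposition spectrale et séries d'Eisenstein*, Progr. Math. 113, Birkhäuser, 1994.

[Yam15] S. Yamana, Periods of residual automorphic forms, *J. Funct. Anal.* 268 (2015), 1078–1104.

[Zyd22] M. Zydor, Periods of automorphic forms over reductive subgroups, *Ann. Sci. ÉNS* 55 (2022); arXiv:1903.01697.
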